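\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\Gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\kk}{\kappa}
\newcommand{\dl}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}

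\begin{document}

\title[A short proof of GWP of the periodic cubic fourth order NLS]
{A short proof of global well-posedness of the periodic cubic fourth order NLS below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55}
\keywords{fourth order nonlinear Schr\"odinger equation; negative Sobolev spaces; gauge transform; enhanced uniqueness}

\begin{abstract}
Oh and Wang proved that the renormalized cubic fourth order nonlinear Schr\"odinger equation on the circle has global solutions in $H^s(\T)$ for $s>-\frac9{20}$ and is globally well-posed, with enhanced uniqueness, for $s>-\frac13$. We give a short, elementary proof of both results, in the larger ranges $s>-\frac12$ and $s\ge-\frac13$. We remove the resonant term by an exact gauge transform and measure each Fourier coefficient separately in a H\"older norm in time. The analysis then reduces to a Riemann--Lebesgue bound for a scalar integral and the Cauchy--Schwarz inequality. No Fourier restriction norms, Strichartz estimates, or normal form expansions are used.
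\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The renormalized cubic NLS with quartic dispersion}
We study the Wick ordered cubic fourth order nonlinear Schr\"odinger equation (4NLS) on $\T=\R/(2\pi\Z)$:
\begin{equation}\label{NLS}
\begin{cases}
i\dt u=\dx^4u+\Nf(u),\\
u|_{t=0}=u_0,
\end{cases}
\qquad
\Nf(u)=\Big(|u|^2-2\fint_\T|u|^2dx\Big)u .
\end{equation}
In $L^2(\T)$, mass conservation makes \eqref{NLS} equivalent to the equation with nonlinearity $|u|^2u$, and both are globally well-posed \cite{OTz}. Below $L^2(\T)$, existence fails for the latter equation \cite{GO,OW}, and \eqref{NLS} is the natural replacement. The plane waves $Ae^{i(nx-n^4t+|A|^2t)}$ show that its solution map is not uniformly continuous on bounded subsets of $H^s(\T)$ when $s<0$. This rules out a direct contraction argument.

Oh and Wang \cite{OW} constructed global solutions to \eqref{NLS} for $s>-\frac9{20}$ by the short-time Fourier restriction norm method. For $s>-\frac13$, they proved global well-posedness with \emph{enhanced uniqueness}, that is, uniqueness among all solutions which admit smooth approximating solutions. That proof rests on infinitely many normal form reductions, indexed by ordered bi-trees. Kwak \cite{Kwak} studied the local problem for $s\ge-\frac13$ in $X^{s,b}$-spaces depending on the initial data. Brun, Li, Liu, and Zine \cite{BLLZ} proved global well-posedness for $s\geq-\frac13$, as a special case of a result on fractional NLS, with uniqueness in an $X^{s,b}$-space. They combine a gauge transform, $X^{s,b}$-estimates, a normal form reduction for rough solutions, and the $I$-method with an $L^6$-Strichartz estimate.

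The purpose of this paper is to prove the theorems of \cite{OW} by a much shorter argument.

\subsection{Main results}
Let $I$ be an interval and let $u=\sum_n\ft u_n(t)e^{inx}$ belong to $C(I;H^s(\T))$. Set
\begin{equation}\label{gauge}
\uu_n(t)=e^{in^4t}\,\ft u_n(t),\qquad
\theta_n(t)=\int_0^t|\ft u_n(t')|^2dt',\qquad
v_n=e^{-i\theta_n}\uu_n .
\end{equation}
(If $0\notin I$, take any primitive of $|\ft u_n|^2$. This choice only multiplies $v_n$ by a constant of modulus one.) We write $u\in\X^s(I)$ if
\[
B(u;J):=\bigg(\sum_{n\in\Z}\jb{n}^{2s}\|v_n\|_{C^{1/2}(J)}^2\bigg)^{\frac12}<\infty
\]
for every compact interval $J\subset I$. Let $\PP_{\le L}$ be the projection onto the frequencies $|n|\le L$. We show in Section \ref{SEC:exist} that, for $-\frac12<s<0$ and $u\in\X^s(I)$, the limit
\[
\Nf(u):=\lim_{L\to\infty}\Nf(\PP_{\le L}u)
\]
exists as a space-time distribution. A \emph{solution in $\X^s(I)$} is an element of $\X^s(I)$ which satisfies \eqref{NLS} in the sense of distributions. A \emph{smooth solution} is a solution in $C^\infty(\T\times\R)$.

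\begin{theorem}[Global existence]\label{THM:1}
Let $-\frac12<s<0$ and $u_0\in H^s(\T)$. Then \eqref{NLS} has a solution $u\in\X^s(\R)\subset C(\R;H^s(\T))$ which is the limit of a sequence of smooth solutions in $C([-T,T];H^s(\T))$ for every $T>0$. For every $\beta>\frac{|s|}{1-2|s|}$, it satisfies
\[
\|u(t)\|_{H^s}\le C(s,\beta,\|u_0\|_{H^s})\jb{t}^\beta,\qquad t\in\R.
\]
\end{theorem}

\begin{theorem}[Global well-posedness with enhanced uniqueness]\label{THM:2}
Let $-\frac13\le s<0$.
\begin{itemize}
\item[(i)] For each $u_0\in H^s(\T)$, \eqref{NLS} has exactly one solution $\Phi(u_0)$ in $\X^s(\R)$.
\item[(ii)] The map $\Phi:H^s(\T)\to C([-T,T];H^s(\T))$ is continuous for every $T>0$.
\item[(iii)] Let $I\ni0$ be an interval and $u\in C(I;H^s(\T))$. Suppose that each $t_0\in I$ has a neighborhood $J$ in $I$ such that $u$ is a limit of smooth solutions in $C(J;H^s(\T))$. Then $u=\Phi(u(0))$ on $I$.
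\end{itemize}
\end{theorem}

Part (iii) is the enhanced uniqueness of \cite{OW}. It assumes no auxiliary regularity and no a priori bound on $u$. In particular, $\Phi(u_0)$ is the solution constructed in \cite{OW}. To our knowledge, global existence for $-\frac12<s\le-\frac9{20}$ and part (iii) at $s=-\frac13$ have not been stated before, but our main point is the proof.

\subsection{The argument and its sources}
The equation for $v_n$ has no resonant term. It expresses $v_n(t)-v_n(0)$ as a sum of scalar integrals $\int_0^te^{-i\phi t'}g(t')dt'$, where the phase satisfies $|\phi|\ge N^2$ for an interaction with largest frequency $N$. The transform \eqref{gauge} contributes to $g$ a phase rotating at speed $O(N^{2|s|})$, which is negligible over one period of $e^{-i\phi t}$. Now, if $g\in C^{1/2}$, then the integral is again in $C^{1/2}$, with a gain of $|\phi|^{-1/2}$. Since the H\"older norm sits \emph{inside} the sum over $n$, this bound can be applied to each interaction separately. It gains one derivative and gives an a priori bound for $s>-\frac12$.

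For uniqueness we use the same bound twice. When $s=-\frac13$, the first application puts the H\"older seminorms of the $v_n$ in $\ell^2$. The second puts $v-v(0)$ in $H^{1/3}$, the dual of $H^{-1/3}$. Hence $|v_n|^2$, and with it the gauge, is a Lipschitz function of $v-v(0)$, and the difference estimate closes. These two steps replace the infinite normal form expansion.

Several ingredients come from earlier work. Absorbing the resonant term into a phase, and exploiting the smoothing of $|\ft u_n(t)|^2-|\ft u_n(0)|^2$, are ideas of Takaoka and Tsutsumi \cite{TT} for the modified KdV equation; see also \cite{NTT,St}. For \eqref{NLS}, the exact phase $\theta_n$ is written down in \cite{Kwak}, while \cite{Kwak,OTzW,BLLZ} work with its approximation $t|\ft u_n(0)|^2$. H\"older continuity in time of the interaction representation was used by Gubinelli \cite{Gub} and by Chouk and Gubinelli \cite{CG}, with the H\"older norm outside the spatial norm. Lemma \ref{LEM:osc} is the classical bound for Fourier coefficients in terms of the modulus of continuity, and it takes the place of their sewing arguments. The definition of $\Nf(u)$ by truncation follows \cite{Ch,Gub}. The symmetrization in Section \ref{SEC:energy} is that of the $I$-method \cite{CKSTT}, and the use of a large parameter $M$ to produce smallness is taken from \cite{OW}.

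\begin{remark}\label{REM:smooth}
The only fact about \eqref{NLS} that we take for granted is classical: every $u_0\in C^\infty(\T)$ gives rise to a unique smooth solution. Indeed, local solutions come from the algebra property of $H^k(\T)$, $k\geq1$. Conservation of the mass and of $\frac12\int|\dx^2u|^2+\frac14\int|u|^4$ bounds $\|u(t)\|_{L^\infty}$, and Gronwall's inequality then bounds every $H^k$-norm. In the focusing case one also uses the Gagliardo--Nirenberg inequality here and reverses the sign of $\theta_n$. No estimate below is affected.
\end{remark}

Section \ref{SEC:not} fixes the notation, and Section \ref{SEC:tri} contains the basic estimates. In Section \ref{SEC:energy} we bound smooth solutions globally in time. Theorems \ref{THM:1} and \ref{THM:2} are proved in Sections \ref{SEC:exist} and \ref{SEC:uniq}.

\section{Notations and function spaces}\label{SEC:not}

Fix $\s=-s\in(0,\frac12)$ and $0<\dl\le\frac12-\s$. Implicit constants depend only on $\s$ and $\dl$. We write $\jb{n}=(1+n^2)^{1/2}$ and $\|u\|_{H^s}^2=\sum_n\jb{n}^{2s}|\ft u_n|^2$.

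\subsection{The equation on the Fourier side}
Let $\G$ be the set of $\bar n=(n_1,n_2,n_3,n_4)\in\Z^4$ such that $n_4=n_1-n_2+n_3$ and $n_4\ne n_1,n_3$. We usually write $n$ for $n_4$, and we let $\G(n)$ be the part of $\G$ with a given last entry. Put
\[
a=n_1-n,\qquad b=n_3-n,\qquad N=\max_{1\le j\le4}|n_j| .
\]
Then $n_2=n+a+b$ and $1\le|a|,|b|\le2N$. The two involutions
\begin{equation}\label{sym}
\bar n\mapsto(n_3,n_4,n_1,n_2),\qquad \bar n\mapsto(n_2,n_1,n_4,n_3)
\end{equation}
preserve $\G$, $N$, and $|ab|$. Expanding the fourth powers gives
\[
\phi:=n_1^4-n_2^4+n_3^4-n^4=-ab\big(n_1^2+n_2^2+n_3^2+n^2+2(n_1+n_3)^2\big),
\]
so that $|\phi|\ge|ab|N^2$.

For smooth solutions, \eqref{NLS} is equivalent to
\begin{equation}\label{equ}
\uu_n(t)=\uu_n(0)-i\sum_{\G(n)}\int_0^te^{-i\phi t'}\uu_{n_1}\cj{\uu_{n_2}}\uu_{n_3}\,dt'
+i\int_0^t|\uu_n|^2\uu_n\,dt'.
\end{equation}
The transform \eqref{gauge} removes the last term:
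\begin{equation}\label{eqv}
v_n(t)=v_n(0)-i\sum_{\G(n)}\int_0^te^{-i\phi t'}g_{\bar n}\,dt',
\qquad g_{\bar n}=e^{i\Theta}v_{n_1}\cj{v_{n_2}}v_{n_3},
\end{equation}
where $\Theta=\theta_{n_1}-\theta_{n_2}+\theta_{n_3}-\theta_n$. Note that $\theta_n'=|v_n|^2=|\ft u_n|^2$. Time translations and the map $u(x,t)\mapsto\cj{u(x,-t)}$ preserve both the equation and the class $\X^s$.

\subsection{Norms adapted to a large parameter}
Given $M\ge1$ and $\bar n\in\G$, set
\[
\Ld=\max(M,N),\qquad \kk=\Ld^{-1}|ab|^{-\frac12}.
\]
Then
\begin{equation}\label{kappa}
\kk\le\Ld^{-1},\qquad
|\phi|^{-1}\le\kk^2\ \text{ if }N\ge M,\qquad
M^{-2}\le2\kk\ \text{ if }N\le M .
\end{equation}
Let $\rho(h)=h^{\frac12}+M^2h$. For a function $f$ on a compact interval $I$, define
\[
[f]_I=\sup_{\substack{t,t'\in I\\ t\ne t'}}\frac{|f(t)-f(t')|}{\rho(|t-t'|)},
\qquad
\|f\|_I=\sup_I|f|+[f]_I .
\]
This norm is submultiplicative, and
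\begin{equation}\label{equiv}
\|f\|_I\le\|f\|_{C^{1/2}(I)}\le(1+M^2|I|^{\frac12})\|f\|_I .
\end{equation}
The linear term in $\rho$ accounts for the interactions with $N\le M$, in which we will not use oscillation. When $I$, $M$, and $\bar n$ are understood, we write
\[
\osc f=\sup\big\{|f(t)-f(t')|:\ t,t'\in I,\ |t-t'|\le\kk^2\big\}.
\]

Finally, fix a smooth positive function $m$ with $m(\xi)=1$ for $|\xi|\le1$ and $m(\xi)=|\xi|^s$ for $|\xi|\ge2$. Let $\omega(\xi)=m(\xi/M)$. Then $\omega(\xi)\sim(1+|\xi|/M)^{-\s}$, and
\begin{equation}\label{omega}
\jb{n}^s\les\omega(n)\les M^\s\jb{n}^s,\qquad
\omega(n_j)^{-1}\les(\Ld/M)^\s,\qquad
|(\omega^2)''|\les M^{-2}.
\end{equation}

\section{Oscillatory integrals and trilinear estimates}\label{SEC:tri}

\subsection{A single interaction}
In this subsection $\bar n\in\G$ and a compact interval $I$ are fixed.

\begin{lemma}\label{LEM:osc}
Let $f\in C(I)$ and let $J\subset I$ be an interval. If $N\ge M$ or $|J|\le M^{-4}$, then
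\[
\bigg|\int_Je^{-i\phi t}f\,dt\bigg|\les\min(|J|,\kk^2)\sup_I|f|+|J|\osc f .
\]
\end{lemma}

\begin{proof}
This is trivial if $|J|\le4\kk^2$, which by \eqref{kappa} covers the case $N<M$. Otherwise the period $2\pi/|\phi|$ is less than $7\kk^2$. Cut $J$ into full periods and one shorter piece. The shorter piece contributes at most $7\kk^2\sup|f|$. On a full period we may subtract from $f$ one of its values without changing the integral, and what remains is bounded by $7\osc f$.
\end{proof}

\begin{lemma}\label{LEM:one}
Let $f=e^{i\vartheta}F$, where $\vartheta$ is real, $|\vartheta'|\le A\Ld$ on $I$, and $A\ge1$. Then any primitive $G$ of $e^{-i\phi t}f$ satisfies
\begin{equation}\label{one1}
[G]_I\les A\kk\|F\|_I .
\end{equation}
If $N\ge M$ and $|I|\le M^{-2}$, then also
\begin{equation}\label{one2}
\bigg|\int_Ie^{-i\phi t}f\,dt\bigg|\les A(\kk^2+M^{-2}\kk)\|F\|_I .
\end{equation}
\end{lemma}

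\begin{proof}
Since $\Ld\kk\le1$, we have
\[
\osc f\le A\Ld\kk^2\sup_I|F|+\rho(\kk^2)[F]_I\le A(\kk+M^2\kk^2)\|F\|_I .
\]
For $N\ge M$ and $J\subset I$, Lemma \ref{LEM:osc} therefore gives
\[
\bigg|\int_Je^{-i\phi t}f\,dt\bigg|\les A\Big(\min(|J|,\kk^2)+|J|(\kk+M^2\kk^2)\Big)\|F\|_I .
\]
This implies \eqref{one2}. The expression in large parentheses is at most $\kk|J|^{\frac12}+2\kk M^2|J|\le2\kk\rho(|J|)$, which gives \eqref{one1}. For $N<M$, \eqref{one1} follows from the trivial bound on the integral, since $|J|\le M^{-2}\rho(|J|)\le2\kk\rho(|J|)$.
\end{proof}

\subsection{Summation over the interactions}
In this subsection the $f_j$ are non-negative sequences on $\Z$.

\begin{lemma}\label{LEM:sum}
We have
\[
\bigg\|\sum_{\G(n)}|ab|^{-\frac12}f_1(n_1)f_2(n_2)f_3(n_3)\bigg\|_{\ell^2_n}\les\prod_{j=1}^3\|f_j\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
For $c\in\Z$, we claim that
\begin{equation}\label{schur}
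\sum_{a\ne0,c}|a|^{-\frac12}|a-c|^{-\frac12}\jb{2a-c}^{-\frac12}\les\jb{c}^{-\frac12}.
\end{equation}
The terms with $|a|>2|c|$ are $O(|a|^{-3/2})$, which is acceptable. In each remaining term, at least two of the three factors are $O(|c|^{-1/2})$, and each factor has sum $O(|c|^{1/2})$ over $|a|\le2|c|$. This proves \eqref{schur}.

Let $\lambda=\jb{a-b}^{\frac12}\jb{a+b}^{-\frac12}$. By the Cauchy--Schwarz inequality,
\[
\bigg(\sum_\G\frac{\prod_{j=1}^4f_j(n_j)}{|ab|^{\frac12}}\bigg)^2
\le\bigg(\sum_\G\frac{\lambda f_1(n_1)^2f_3(n_3)^2}{|ab|^{\frac12}}\bigg)
\bigg(\sum_\G\frac{f_2(n_2)^2f_4(n_4)^2}{\lambda|ab|^{\frac12}}\bigg).
\]
In the first factor, fix $n_1,n_3$ and sum in $a$, using \eqref{schur} with $c=n_1-n_3=a-b$. In the second, fix $n_2,n_4$ and use \eqref{schur} with $c=n_2-n_4=a+b$. The product is $\les\prod_{j=1}^4\|f_j\|_{\ell^2}^2$, and the lemma follows by duality.
\end{proof}

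\begin{lemma}\label{LEM:wsum}
We have
\[
\bigg\|\omega(n)\sum_{\G(n)}\Big(\frac{\Ld}{M}\Big)^{\dl}\kk\,f_1(n_1)f_2(n_2)f_3(n_3)\bigg\|_{\ell^2_n}
\les M^{\dl-1}\prod_{j=1}^3\|\omega f_j\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Since $|n_1|\le|n|+|a|$ and $\s<\frac12$, we have $\omega(n)/\omega(n_1)\les1+|a|^{\frac12}\jb{n}^{-\frac12}$. Using \eqref{omega} for $n_2$ and $n_3$, and then $1-2\s-\dl\ge\dl$ and $\jb{n},|b|\les\Ld$, we get
\begin{align*}
\Big(\frac{\Ld}{M}\Big)^{\dl}\frac{\kk\,\omega(n)}{\omega(n_1)\omega(n_2)\omega(n_3)}
&\les\frac1M\Big(\frac M\Ld\Big)^{1-2\s-\dl}\Big(|ab|^{-\frac12}+(\jb{n}|b|)^{-\frac12}\Big)\\
&\les M^{\dl-1}\big(|ab|^{-\frac12}+k(n,b)\big),
\end{align*}
where $k(n,b)=(\jb{n}|b|)^{-\frac{1+\dl}2}$. Lemma \ref{LEM:sum} handles the first kernel. The second is square summable over $n\in\Z$ and $b\ne0$. Thus, for non-negative $F_j\in\ell^2$, the Cauchy--Schwarz inequality in $n_1$ and then in $(n,b)$ gives
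\[
\sum_{n,\,b\neq0}k(n,b)F_3(n+b)F_4(n)\sum_{n_1}F_1(n_1)F_2(n_1+b)\les\prod_{j=1}^4\|F_j\|_{\ell^2}.
\]
Take $F_j=\omega f_j$ for $j\le3$ and conclude by duality.
\end{proof}

\section{A priori bounds on smooth solutions}\label{SEC:energy}

For a smooth solution $u$, let
\[
E(t)=\sum_{n\in\Z}\omega(n)^2|\ft u_n(t)|^2 .
\]

\begin{proposition}\label{PROP:step}
There is $c>0$, independent of $M$, with the following property. If $u$ is a smooth solution, $I=[t_0,t_0+M^{-2}]$, and $E(t_0)\le cM^{1-\dl}$, then
\begin{align}
\sum_{n\in\Z}\omega(n)^2\|v_n\|_I^2&\le4E(t_0),\label{step1}\\
\sup_{t\in I}|E(t)-E(t_0)|&\les M^{\dl-3}E(t_0)^2.\label{step2}
\end{align}
\end{proposition}

\begin{proof}
We may assume $E(t_0)>0$. For $0<\tau\le M^{-2}$, let $I_\tau=[t_0,t_0+\tau]$ and
\[
X(\tau)=\big\|\omega(n)\|v_n\|_{I_\tau}\big\|_{\ell^2_n}.
\]
The norms $\|v_n\|_{C^1(I)}$ decay rapidly in $n$. Hence $X$ is continuous, and $X(\tau)\to E(t_0)^{\frac12}$ as $\tau\to0$.

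Suppose that $X(\tau)^2\le M$. Then \eqref{omega} gives, on $I_\tau$,
\begin{equation}\label{slow}
|\Theta'|\le\sum_{j=1}^4|v_{n_j}|^2\les M(\Ld/M)^{2\s}\le\Ld .
\end{equation}
By \eqref{eqv} and \eqref{one1},
\[
[v_n]_{I_\tau}\les\sum_{\G(n)}\kk\prod_{j=1}^3\|v_{n_j}\|_{I_\tau}.
\]
Also $\|v_n\|_{I_\tau}\le|v_n(t_0)|+3[v_n]_{I_\tau}$, because $\rho(M^{-2})\le2$. Lemma \ref{LEM:wsum} now yields
\[
X(\tau)\le E(t_0)^{\frac12}+CM^{\dl-1}X(\tau)^3 .
\]
If $c$ is small, the bound $X(\tau)\le2E(t_0)^{\frac12}$ therefore improves itself to $X(\tau)\le\frac32E(t_0)^{\frac12}$. By continuity, \eqref{step1} holds, and so does \eqref{slow} on all of $I$.

To prove \eqref{step2}, let
\[
Q=\im\big(e^{-i\phi t}g_{\bar n}\cj{v_n}\big)=\im\big(\ft u_{n_1}\cj{\ft u_{n_2}}\,\ft u_{n_3}\cj{\ft u_n}\big).
\]
The first involution in \eqref{sym} preserves $Q$ and the second changes its sign. Hence \eqref{eqv} gives
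\[
E'=2\sum_\G\omega(n)^2Q=-\frac12\sum_\G\Psi Q,
\]
where
\[
\Psi=\omega(n_1)^2-\omega(n_2)^2+\omega(n_3)^2-\omega(n)^2=-\int_0^a\!\!\int_0^b(\omega^2)''(n+\xi+\eta)\,d\eta\,d\xi .
\]
If $N\le M$, then $\Psi=0$. Let $N>M$ and $\Omega=\sum_{j=1}^4\omega(n_j)^2$. We have both $|\Psi|\le\Omega$ and $|\Psi|\les M^{-2}|ab|$. Taking the geometric mean, and using $M/N\le(M/N)^\s\les\Omega^{\frac12}$, we obtain
\[
\kk|\Psi|\les\frac{\Omega^{\frac12}}{MN}\les M^{-2}\Omega .
\]
Thus $|\Psi|(\kk^2+M^{-2}\kk)\les M^{-2}\Omega\kk$. Apply \eqref{one2} on $[t_0,t]$ with $F=v_{n_1}\cj{v_{n_2}}v_{n_3}\cj{v_n}$, and use \eqref{sym} once more:
\[
|E(t)-E(t_0)|\les M^{-2}\sum_\G\Omega\kk\prod_{j=1}^4\|v_{n_j}\|_I
=4M^{-2}\sum_\G\omega(n)^2\kk\prod_{j=1}^4\|v_{n_j}\|_I .
\]
By the Cauchy--Schwarz inequality in $n$, Lemma \ref{LEM:wsum}, and \eqref{step1}, this is $\les M^{\dl-3}E(t_0)^2$.
\end{proof}

\begin{proposition}\label{PROP:global}
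Let $u$ be a smooth solution with $\|u(0)\|_{H^s}\le R$. Then, for every $T>0$,
\[
\sup_{|t|\le T}\|u(t)\|_{H^s}\le C(R)(1+T)^{\frac{\s}{1-2\s-\dl}},
\qquad
B(u;[-T,T])\le C(R,T).
\]
\end{proposition}

\begin{proof}
By symmetry it is enough to consider $t\ge0$. By \eqref{omega}, $E(0)\le E_*:=C_0M^{2\s}R^2$. Define $M$ by
\[
M^{1-2\s-\dl}=C_1(1+R^2)(1+T),
\]
where $C_1$ is a large constant. Then $(1+T)M^{\dl-1}E_*\le C_0/C_1$. Cover $[0,T]$ by at most $(1+T)M^2$ consecutive intervals of length $M^{-2}$, starting at $0$. If $E\le2E_*$ at the left endpoint of one of them, then Proposition \ref{PROP:step} applies, and on that interval $E$ increases by at most
\[
CM^{\dl-3}E_*^2\le\frac{E_*}{(1+T)M^2}.
\]
By induction, $E\le2E_*$ on $[0,T]$. The first bound follows because $\|u(t)\|_{H^s}^2\les E(t)$. The second follows from \eqref{step1} and \eqref{equiv}, on adding over the intervals.
\end{proof}

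\section{Global existence}\label{SEC:exist}

In this section we take $M=1$, so that $\Ld=N$ and $\omega(n)\sim\jb{n}^s$.

\subsection{The nonlinearity of a rough function}

\begin{lemma}\label{LEM:tail}
Let $I\ni0$ be a compact interval and let $u\in\X^s(I)$ with $B(u;I)\le B$. Let $f_{\bar n}$ denote either $g_{\bar n}$ or $\uu_{n_1}\cj{\uu_{n_2}}\uu_{n_3}$. Then, for $L\ge1$,
\begin{equation}\label{tail}
\bigg\|\jb{n}^s\sum_{\G(n),\,N\ge L}\ \sup_{t\in I}\Big|\int_0^te^{-i\phi t'}f_{\bar n}\,dt'\Big|\bigg\|_{\ell^2_n}\le C(B,I)L^{-\dl}.
\end{equation}
Moreover, $\Nf(\PP_{\le L}u)$ converges as a distribution when $L\to\infty$. The function $u$ is a solution if and only if \eqref{equ} holds for all $n$, and in that case \eqref{eqv} holds as well.
\end{lemma}

\begin{proof}
In both cases $f_{\bar n}=e^{i\vartheta}v_{n_1}\cj{v_{n_2}}v_{n_3}$ with $|\vartheta'|\le\sum_{j=1}^4|v_{n_j}|^2\les B^2N$. So \eqref{tail} follows from \eqref{one1} and Lemma \ref{LEM:wsum}.

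By \eqref{tail} for the non-resonant part, and by $\ell^2\subset\ell^6$ for the resonant part,
\[
\int_0^te^{it'\dx^4}\Nf(\PP_{\le L}u)(t')\,dt'
\]
converges in $C(I;H^{3s}(\T))$. The $n$th Fourier coefficient of the limit, multiplied by $-i$, is the sum of the last two terms in \eqref{equ}. Applying $e^{-it\dx^4}\dt$, we obtain the convergence of $\Nf(\PP_{\le L}u)$ and the equivalence of \eqref{NLS} with \eqref{equ}.

Suppose that \eqref{equ} holds. Let $\uu_n^L$ be its right-hand side with the sum restricted to $N\le L$. Then $\uu_n^L\in C^1(I)$, $\uu_n^L\to\uu_n$ uniformly, and
\[
\dt(e^{-i\theta_n}\uu_n^L)=i|\uu_n|^2e^{-i\theta_n}(\uu_n-\uu_n^L)-i\sum_{\G(n),\,N\le L}e^{-i\phi t}g_{\bar n}.
\]
Integrating and letting $L\to\infty$ gives \eqref{eqv}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:1}}
Theorem \ref{THM:1} follows by applying the next proposition to the smooth solutions with initial data $\PP_{\le k}u_0$. The growth bound is inherited from Proposition \ref{PROP:global}, where $\dl$ may be taken arbitrarily small.

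\begin{proposition}\label{PROP:cpt}
Let $u^k$ be smooth solutions such that $u^k(0)\to u_0$ in $H^s(\T)$. Then a subsequence converges, in $C([-T,T];H^s(\T))$ for every $T>0$, to a solution $u\in\X^s(\R)$ with $u(0)=u_0$.
\end{proposition}

\begin{proof}
By Proposition \ref{PROP:global}, $\sup_kB(u^k;[-T,T])<\infty$ for every $T$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that each $v_n^k$ converges locally uniformly as $k\to\infty$. Then so do $\theta_n^k$ and $\uu_n^k$.

Since $N\ge|n|$ on $\G(n)$, \eqref{eqv} and \eqref{tail} give
\[
\sup_{|t|\le T}\|(1-\PP_{\le L})u^k(t)\|_{H^s}\le\|(1-\PP_{\le L})u^k(0)\|_{H^s}+CL^{-\dl},
\]
with $C$ independent of $k$ and $L$. The right-hand side tends to $0$ as $L\to\infty$, uniformly in $k$. Hence $u^k$ converges to some $u$ in $C([-T,T];H^s(\T))$. The transform \eqref{gauge} of $u$ is $\lim_kv_n^k$, so $u\in\X^s(\R)$ by Fatou's lemma.

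Each term in \eqref{equ} for $u^k$ converges to the corresponding term for $u$, and the tails of the sum are uniformly small by \eqref{tail}. Thus $u$ satisfies \eqref{equ}, and it is a solution by Lemma \ref{LEM:tail}.
\end{proof}

\section{Uniqueness and continuity of the solution map}\label{SEC:uniq}

\subsection{The difference of two solutions}

\begin{proposition}\label{PROP:uniq}
Let $-\frac13\le s<0$. Two solutions in $\X^s$ on the same interval which agree at one time agree at all times.
\end{proposition}

\begin{proof}
Since $\X^s\subset\X^{-1/3}$, we may take $s=-\frac13$. The set of times at which the solutions agree is closed. By the symmetries of the equation, it suffices to prove the following: solutions $u,\wt u\in\X^{-1/3}([0,T])$ with $u(0)=\wt u(0)$ agree on $I=[0,M^{-4}]$ when $M$ is large.

Tildes mark the quantities associated with $\wt u$. Both solutions satisfy \eqref{eqv}, by Lemma \ref{LEM:tail}. Suprema and seminorms are taken over $I$. Put $w_n=(M+|n|)^{\frac13}$, and note that
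\begin{equation}\label{basic}
w_{n_j}\les\Ld^{\frac13},\qquad \kk\Ld=|ab|^{-\frac12}.
\end{equation}

\smallskip\noindent
\textbf{Step 1: the seminorms are small in $\ell^2$.}
Let
\[
x_n=w_n^{-1}\big(\|v_n\|_{C^{1/2}([0,T])}+\|\wt v_n\|_{C^{1/2}([0,T])}\big).
\]
By dominated convergence, $\|x\|_{\ell^2}\to0$ as $M\to\infty$. We take $M$ so large that $\|x\|_{\ell^2}\le1$. Then
\begin{equation}\label{slow2}
|\Theta'|+|\wt\Theta'|\les\Ld^{\frac23}.
\end{equation}
By \eqref{eqv}, \eqref{one1}, \eqref{equiv}, and \eqref{basic},
\[
[v_n]+[\wt v_n]\les\sum_{\G(n)}|ab|^{-\frac12}x_{n_1}x_{n_2}x_{n_3}.
\]
Set $y_n=x_n+[v_n]+[\wt v_n]$ and $Y=\|y\|_{\ell^2}$. Lemma \ref{LEM:sum} shows that $Y\to0$ as $M\to\infty$.

\smallskip\noindent
\textbf{Step 2: a gain of two thirds of a derivative.}
For $\bar n\in\G$, define
\[
\|f\|_{\bar n}=\sup|f|+\Ld^{\frac13}\kk^{-1}\osc f,
\qquad
\|f\|^+_n=w_n\sup|f|+[f].
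\]
The first norm is submultiplicative. Since $\rho(h)\le2h^{\frac12}$ for $h\le|I|$ and $\kk\le\Ld^{-1}$, it satisfies
\begin{equation}\label{two}
\|f\|_{\bar n}\le\sup|f|+2\Ld^{\frac13}[f],
\qquad
\|f\|_{\bar n}\le\sup|f|+\Ld^{-\frac23}\sup|f'| .
\end{equation}
Together with \eqref{basic} and \eqref{slow2}, this gives
\begin{equation}\label{factors}
\|v_{n_j}\|_{\bar n}+\|\wt v_{n_j}\|_{\bar n}\les\Ld^{\frac13}y_{n_j},
\qquad
\|e^{i\Theta}\|_{\bar n}+\|e^{i\wt\Theta}\|_{\bar n}\les1 .
\end{equation}
For $J\subset I$, Lemma \ref{LEM:osc} gives
\[
\bigg|\int_Je^{-i\phi t}f\,dt\bigg|\les\Big(\min(|J|,\kk^2)+|J|\kk\Ld^{-\frac13}\Big)\|f\|_{\bar n}.
\]
The expression in large parentheses is at most $2\kk|J|^{\frac12}$, and also at most $2\kk\Ld^{-\frac13}$. Hence
\begin{equation}\label{gain}
\bigg\|\int_0^te^{-i\phi t'}f\,dt'\bigg\|_n^+\les\kk\|f\|_{\bar n}.
\end{equation}
Taking $f=g_{\bar n}$ and $f=\wt g_{\bar n}$, we find
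\[
\|v_n-v_n(0)\|_n^++\|\wt v_n-\wt v_n(0)\|_n^+\les\sum_{\G(n)}|ab|^{-\frac12}y_{n_1}y_{n_2}y_{n_3}.
\]
The right-hand side is in $\ell^2$ by Lemma \ref{LEM:sum}. Set
\[
d_n=\|v_n-\wt v_n\|_n^+,\qquad D=\|d\|_{\ell^2}.
\]
Since $v_n(0)=\wt v_n(0)$, we conclude that $D<\infty$.

\smallskip\noindent
\textbf{Step 3: the difference estimate.}
On $I$ we have, for every $n$,
\[
|\theta_n'-\wt\theta_n'|\le(|v_n|+|\wt v_n|)|v_n-\wt v_n|\le w_nx_n\cdot w_n^{-1}d_n\le D .
\]
Since $\Theta(0)=\wt\Theta(0)=0$, \eqref{two} gives
\[
\|e^{i(\Theta-\wt\Theta)}-1\|_{\bar n}\les D,
\qquad
\|v_{n_j}-\wt v_{n_j}\|_{\bar n}\les\Ld^{\frac13}d_{n_j}.
\]
Changing one factor of $g_{\bar n}$ at a time and using \eqref{factors}, we obtain
\[
\|g_{\bar n}-\wt g_{\bar n}\|_{\bar n}\les\Ld\big(Dy_{n_1}y_{n_2}y_{n_3}+d_{n_1}y_{n_2}y_{n_3}+y_{n_1}d_{n_2}y_{n_3}+y_{n_1}y_{n_2}d_{n_3}\big).
\]
By \eqref{eqv} and \eqref{gain}, $d_n\les\sum_{\G(n)}\kk\|g_{\bar n}-\wt g_{\bar n}\|_{\bar n}$. Thus \eqref{basic} and Lemma \ref{LEM:sum} yield
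\[
D\les(Y^3+Y^2)D,
\]
with a constant independent of $M$. By Step 1, $D=0$ for large $M$. Then $v_n=\wt v_n$ and $\theta_n=\wt\theta_n$ on $I$ for all $n$, and so $u=\wt u$ on $I$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:2}}
Part (i) follows from Theorem \ref{THM:1} and Proposition \ref{PROP:uniq}. Applying Proposition \ref{PROP:cpt} to arbitrary subsequences, we then see that, for smooth solutions $u^k$ and every $T>0$,
\begin{equation}\label{conv}
u^k(0)\to u_0\ \text{ in }H^s(\T)
\quad\Longrightarrow\quad
u^k\to\Phi(u_0)\ \text{ in }C([-T,T];H^s(\T)).
\end{equation}

For (ii), let $u_{0,k}\to u_0$ in $H^s(\T)$. By Theorem \ref{THM:1}, there are smooth solutions $u^k$ within distance $1/k$ of $\Phi(u_{0,k})$ in $C([-T,T];H^s(\T))$. Then $u^k(0)\to u_0$, and \eqref{conv} gives $\Phi(u_{0,k})\to\Phi(u_0)$.

For (iii), let $t_0\in I$. By \eqref{conv}, translated in time, $u$ coincides near $t_0$ with the solution $t\mapsto\Phi(u(t_0))(t-t_0)$. If $u(t_0)=\Phi(u(0))(t_0)$, then this solution is $\Phi(u(0))$, by Proposition \ref{PROP:uniq}. The set of times at which $u=\Phi(u(0))$ is therefore open in $I$. It is also closed and contains $0$, so it is all of $I$. \qed

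\begin{thebibliography}{99}

\bibitem{BLLZ}
E.~Brun, G.~Li, R.~Liu, Y.~Zine,
\emph{Global well-posedness of one-dimensional cubic fractional nonlinear Schr\"odinger equations in negative Sobolev spaces},
arXiv:2311.13370.

\bibitem{CG}
K.~Chouk, M.~Gubinelli,
\emph{Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations},
Comm. Partial Differential Equations 40 (2015), 2047--2081.

\bibitem{Ch}
M.~Christ,
\emph{Power series solution of a nonlinear Schr\"odinger equation},
Mathematical aspects of nonlinear dispersive equations, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 131--155.

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao,
\emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$},
J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{Gub}
M.~Gubinelli,
\emph{Rough solutions for the periodic Korteweg--de Vries equation},
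Commun. Pure Appl. Anal. 11 (2012), 709--733.

\bibitem{GO}
Z.~Guo, T.~Oh,
\emph{Non-existence of solutions for the periodic cubic NLS below $L^2$},
Int. Math. Res. Not. (2018), no.~6, 1656--1729.

\bibitem{Kwak}
C.~Kwak,
\emph{Periodic fourth-order cubic NLS: Local well-posedness and non-squeezing property},
J. Math. Anal. Appl. 461 (2018), 1327--1364.

\bibitem{NTT}
K.~Nakanishi, H.~Takaoka, Y.~Tsutsumi,
\emph{Local well-posedness in low regularity of the mKdV equation with periodic boundary condition},
Discrete Contin. Dyn. Syst. 28 (2010), 1635--1654.

\bibitem{OTz}
T.~Oh, N.~Tzvetkov,
\emph{Quasi-invariant Gaussian measures for the cubic fourth order nonlinear Schr\"odinger equation},
Probab. Theory Related Fields 169 (2017), 1121--1168.

\bibitem{OTzW}
T.~Oh, N.~Tzvetkov, Y.~Wang,
\emph{Solving the 4NLS with white noise initial data},
Forum Math. Sigma 8 (2020), e48.

\bibitem{OW}
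T.~Oh, Y.~Wang,
\emph{Global well-posedness of the periodic cubic fourth order NLS in negative Sobolev spaces},
Forum Math. Sigma 6 (2018), e5.

\bibitem{St}
A.~Stefanov,
\emph{Local well-posedness for the periodic mKdV in $H^{1/4+}$},
arXiv:1402.6198.

\bibitem{TT}
H.~Takaoka, Y.~Tsutsumi,
\emph{Well-posedness of the Cauchy problem for the modified KdV equation with periodic boundary condition},
Int. Math. Res. Not. (2004), no.~56, 3009--3040.

\end{thebibliography}

\end{document}
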